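\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Mean-field limit for Riesz forces up to the integrability threshold,\\ modulo a vanishing fraction of the particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider $N$ point particles in $\R^d$ with independent initial data and an attractive or repulsive force of size $|x|^{-\alpha}$, where $d\geq2$ and $d/2<\alpha<d$. There is no cutoff and no noise. We prove that, with high probability, changing the initial data of about $N^{2-d/\alpha}$ particles makes the exact solution of Newton's equations follow the Vlasov equation, for as long as the latter has a regular solution. The changed particles start far away and may be very fast. The range of $\alpha$ contains the Coulomb force in every dimension $d\geq3$, and all stronger locally integrable Riesz forces.\\

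\noindent The proof goes through a particle system with a sink. In particular, we prove the mean-field limit with unchanged initial data when each particle is absorbed at a rate equal to the excess of its acceleration over a fixed threshold. On average, only $O(N^{2-d/\alpha})$ particles are absorbed.
\end{abstract}

\vspace{1cm}

A basic problem of kinetic theory is to derive the Vlasov equation
\begin{equation}\label{e-vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv,
\end{equation}
as the limit for $N\to\infty$ of Newton's equations
\begin{equation}\label{e-newton}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\neq i}K(x_i-x_j).
\end{equation}
For Lipschitz forces the answer is classical \cite{BH,Dob}; see \cite{Jabin} for a survey. The main examples are however the singular Riesz forces
\[
K(x)=\sigma\,\frac{x}{|x|^{\alpha+1}},\qquad x\in\R^d,\quad \sigma\neq0.
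\]
The Coulomb and gravitational forces correspond to $\alpha=d-1$, and $K$ is locally integrable exactly when $\alpha<d$.

Only a part of this range is understood. For independent initial data, the limit was proved for $\alpha<1$ and $d\geq3$ in \cite{HJ}, and for all $\alpha<d/2$ in \cite{BDJ}. The threshold $d/2$ was crossed in \cite{DJ}, which includes the planar Coulomb force; see also \cite{NN,ALF}. Two recent preprints concern the inverse-square force in dimension three: \cite{Cou} treats repulsion with a spatially dilute initial density, and \cite{New} addresses the Newtonian case. Other derivations for this force use an $N$-dependent cutoff \cite{LP,FP} or add noise \cite{FW}. Forces stronger than Coulomb are covered in \cite{Ser}, for monokinetic data. To our knowledge, no derivation of \eqref{e-vlasov} from \eqref{e-newton} with independent kinetic data is available for $\alpha>2$ in dimension three, or for the Coulomb force in dimension $d\geq4$.

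The obstacle is the control of close encounters. In this article we show that, in the whole range $d/2<\alpha<d$, this obstacle can be removed by acting on a vanishing fraction of the particles. This fraction is of order
\[
\eps_N:=N^{1-d/\alpha}.
\]
We prove two results, both for independent initial data with law $f_0$.
\begin{itemize}
\item Let the particles obey \eqref{e-newton}, and let particle $i$ be absorbed at rate $(|\dot v_i|-L)_+$, where $L$ is a large constant. Then on average $O(N\eps_N)$ particles are absorbed, and the empirical measure converges to $f$ (Theorem \ref{t-absorb}).
\item Let $N\eps_N\ll M\leq N\sqrt{\eps_N}$. With probability tending to one, the initial data of the last $M$ particles can be changed so that the solution of \eqref{e-newton}, with no absorption, has no collision and its empirical measure converges to $f$ (Theorem \ref{t-exact}).
\end{itemize}
The idea is that absorption dissipates relative entropy, and that the dissipation pays for the singular part of the force. An absorption can in turn be imitated within \eqref{e-newton}, by one fast particle that knocks the target out of the system.

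We fix $d\geq2$, $\alpha\in(d/2,d)$, $\sigma\neq0$ and $T>0$. We write $z=(x,v)$ and $\la z\ra=(1+|z|^2)^{1/2}$, and we work under the following hypotheses.

\vspace{3mm}
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}{\bf (H)}\end{center}
The function $f$ solves \eqref{e-vlasov} on $[0,T]$, and
\begin{itemize}
\item $E$ and $\nabla_xE$ are continuous and bounded on $[0,T]\times\R^d$;
\item $f_0$ is a $C^1$ probability density, and there exists $C_0$ such that
\[
f_0+\frac{|\nabla f_0|^2}{f_0}\leq C_0\la z\ra^{-2d-1}\qquad\text{on }\{f_0>0\}.
\]
\end{itemize}
For the first result only, we also assume
\begin{center}{\bf (H$'$)}\qquad $|\nabla f_0|\leq C_0f_0$ on $\R^{2d}$.\end{center}
\end{minipage}}
\vspace{3mm}

\begin{remark}
The condition on $f_0$ in (H) holds for Gaussians and for every compactly supported $C^2$ probability density. In the latter case the condition on $E$ holds for small $T$ by the usual fixed point argument, since convolution with $K$ loses no derivative. For $(d,\alpha)=(3,2)$ it holds for all $T$ \cite{Pf,LiP}. An example of (H$'$) is $f_0=c\,e^{-\la z\ra}$.
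\end{remark}

\begin{remark}
We do not prove the limit for \eqref{e-newton} with \emph{unchanged} independent data. Moreover, we have no bound on the speeds of the $M$ changed particles, so Theorem \ref{t-exact} gives weak convergence but not convergence of the energy. Where \cite{DJ,NN,ALF,Cou,New} apply, they need no change of the data. Our contribution is to reach every $\alpha<d$, in every dimension and for both signs.
\end{remark}

Section \ref{s-sink} is devoted to the system with absorption. We define it, prove three static estimates and an entropy balance, and deduce its mean-field limit. In Section \ref{s-exact} we replace absorptions by collisions with fast particles, and obtain the result for \eqref{e-newton}.

\section{Newtonian particles with absorption}\label{s-sink}

In this section we prove the mean-field limit in the presence of a sink. We take $N\geq2$. The letter $C$ denotes constants that depend only on $d,\alpha,\sigma,T$ and the bounds in (H), and on (H$'$) when it is assumed.

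\subsection{Notation and standard facts}

Let $\Phi_t$ be the flow of $\dot x=v$, $\dot v=E(t,x)$, so that $f_t=f_0\circ\Phi_t^{-1}$. It preserves Lebesgue measure. The maps $\Phi_t^{\pm1}$ are $C^1$ with bounded derivatives, and $C^{-1}\la z\ra\leq\la\Phi_t(z)\ra\leq C\la z\ra$.

Since mass is lost, we compare measures by the generalized Wasserstein distance of Piccoli and Rossi \cite{PR}, with all parameters equal to one:
\[
W(\mu,\nu):=\inf_{|\tilde\mu|=|\tilde\nu|}\big(|\mu-\tilde\mu|+|\nu-\tilde\nu|+W_1(\tilde\mu,\tilde\nu)\big).
\]
Here $|\cdot|$ is the total variation norm and $W_1$ is the Kantorovich distance. By \cite{PR}, $W$ is a distance on finite positive measures, and it metrizes weak convergence for tight sequences.

Let $\mu^0:=\frac1N\sum_{i\leq N}\delta_{z_i^0}$. Take $A\subseteq\{1,\dots,N\}$, curves $z_i(t)$ for $i\in A$, and measures $\mu_t\geq\frac1N\sum_{i\in A}\delta_{z_i(t)}$ of mass at most one. Discarding the indices outside $A$ and transporting the others bounds $W(\mu_t,\Phi_t\#\mu^0)$. Since $\Phi_t$ is Lipschitz, the triangle inequality gives
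\begin{equation}\label{e-W}
W(\mu_t,f_t)\leq 2\Big(1-\frac{|A|}N\Big)+\frac1N\sum_{i\in A}|z_i(t)-\Phi_t(z_i^0)|+C\,W(\mu^0,f_0).
\end{equation}
If the $z_i^0$ are independent with law $f_0$, then $\EE W(\mu^0,f_0)\to0$ by the law of large numbers.

We write $\HH(G|Q)=\int\log(dG/dQ)\,dG$ for the relative entropy of two probability measures. We use the chain rule, the fact that $\HH$ decreases on taking marginals, and the inequality
\begin{equation}\label{e-DV}
\EE_G\varphi\leq\HH(G|Q)+\log\EE_Qe^\varphi\qquad\text{for bounded }\varphi.
\end{equation}
For these facts, see \cite{DE}.

Errors are measured by the convex increasing function
\[
\Psi(s):=s^2\ \text{ for }0\leq s\leq1,\qquad\Psi(s):=2s-1\ \text{ for }s\geq1.
\]
For $s,s'\geq0$ and $a\geq0$ it satisfies
\begin{equation}\label{e-Psi}
\begin{gathered}
\Psi(s+s')\leq s^2+2s',\qquad\Psi(s+s')\leq2\Psi(s)+2\Psi(s'),\\
\Psi(as)\leq(1+a^2)\Psi(s),\qquad s\leq\Psi(s)+\sqrt{\Psi(s)}.
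\end{gathered}
\end{equation}

Since $f$ may vanish, we compute entropies relative to a slightly larger density. Let $m_0=c\la z\ra^{-2d-1}$ have integral one, and set
\[
q_t:=\Big[\Big(1-\frac1N\Big)f_0+\frac1Nm_0\Big]\circ\Phi_t^{-1},\qquad\varrho:=\int q\,dv,\qquad g:=-\nabla_v\log q,\qquad\omega(x):=\la x\ra^{-d-1}.
\]

\begin{lemma}\label{l-q}
Uniformly on $[0,T]$, we have $\int g\,q\,dv=0$ and
\[
\int(1+|g|^2)\,q\,dv\leq C\omega,\qquad|K*\varrho-E|\leq\frac CN,\qquad|g|\leq CN.
\]
Under {\rm(H$'$)} we have $|g|\leq C$.
\end{lemma}

\begin{proof}
We have $|\nabla m_0|\leq Cm_0$, and $(a,p)\mapsto|p|^2/a$ is convex. Hence $q_0+|\nabla q_0|^2/q_0\leq C\la z\ra^{-2d-1}$. In particular $|\nabla q_0|\leq Cm_0\leq CNq_0$, and under (H$'$) we have $|\nabla q_0|\leq Cq_0$. Composition with $\Phi_t^{-1}$ preserves these bounds up to a constant. Integration in $v$ gives the identity and the first inequality. The second follows from $\|K*u\|_\infty\leq C(\|u\|_1+\|u\|_\infty)$ with $u=\varrho-\rho$.
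\end{proof}

\subsection{Definition of the system with absorption}

For a configuration $Y=(z_1,\dots,z_k)$ with $k\leq N$, define the error in the force by
\[
\xi(x;Y):=\frac1N\sum_{j\leq k}K(x-x_j)-E(t,x).
\]
We write $\xi_i$ for the error at $x_i$ produced by the particles other than $i$. Then \eqref{e-newton} reads $\dot v_i=E(t,x_i)+\xi_i$. The factor $1/N$ stays fixed when the number of particles changes.

\begin{definition}
Let $\lambda(t,z,\xi)\geq0$ be continuous. In the system with absorption rate $\lambda$, the particles that are present solve \eqref{e-newton}. Particle $i$ is deleted when the time integral of $\lambda_i:=\lambda(t,z_i,\xi_i)$ reaches a threshold. The thresholds are exponential variables of mean one, independent of each other and of the initial data.
\end{definition}

We use two rates. The first is
\[
\lambda^L(t,z,\xi):=\big(|E(t,x)+\xi|-L\big)_+,\qquad L\geq1+\|E\|_\infty.
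\]
Thus $\lambda^L_i=(|\dot v_i|-L)_+$, and the rule does not involve $f$. The second is adapted to $f$, and allows us to do without (H$'$):
\[
\lambda^*(t,z,\xi):=\gamma(t,z)\Psi(|\xi|),\qquad\gamma:=2+|g|^2+\bar\gamma,\qquad\bar\gamma(t,x):=\frac1\varrho\int|g|^2q\,dv.
\]

\begin{proposition}\label{p-defined}
For both rates and any initial data with distinct positions, the system is almost surely defined on $[0,T]$. The distances between the particles that are present are bounded below. The absorption times are distinct and lie in $(0,T)$.
\end{proposition}

\begin{proof}
Consider the solution of \eqref{e-newton} for the current set of particles, and suppose that it ceases to exist at a time $t_*\leq T$. Then the minimal distance is not bounded below as $t\uparrow t_*$. The pair potential is a multiple of $|x|^{1-\alpha}$ with $\alpha>1$, so the potential energy is unbounded. By conservation of energy, some velocity is unbounded, hence $\int^{t_*}|\xi_i|\,dt=\infty$ for some $i$. Both rates are at least $|\xi|$ minus a constant, so an absorption occurs strictly before $t_*$. There are at most $N$ absorptions. The last claim holds because the thresholds are independent and have densities.
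\end{proof}

This allows us to regularize the force while we prove estimates. Let $K_\delta$ be a smooth cutoff of $K$ that vanishes near $0$, with $|K_\delta|\leq|K|$ and $K_\delta=K$ for $|x|\geq\delta$. For $\delta$ small, depending on $N$, we still have $|K_\delta*\varrho-E|\leq C/N$. With the same data and thresholds, the systems with $K_\delta$ and with $K$ almost surely coincide for $\delta$ small enough. By Fatou's lemma, an upper bound on the mean of a nonnegative quantity passes to the limit if it is uniform in $\delta$.

\emph{In Sections \ref{s-static} and \ref{s-balance} we therefore write $K$ for $K_\delta$, and we keep $E$ unchanged.} All constants $C$ are independent of $\delta$. For fixed $N$ and $\delta$, the quantities $\xi$, $g$ and $\lambda$ are bounded.

\subsection{Static estimates}\label{s-static}

We fix a time $t$, an integer $k\leq N$ and a probability measure $G$ on $(\R^{2d})^k$ with finite entropy $\HH:=\HH(G|q_t^{\otimes k})$. The first estimate controls the force on a test particle.

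\begin{lemma}\label{l-field}
Let $\zeta(x):=\frac1N\sum_{j\leq k}\big(K(x-x_j)-E(x)\big)$. Then
\[
N\,\EE_G\int\Psi(|\zeta|)\,\omega\,dx\leq C(\HH+N\eps_N).
\]
\end{lemma}

\begin{proof}
Let $p_j$ be the conditional density of $x_j$ given $x_1,\dots,x_{j-1}$, and let $\eta_j:=\HH(p_j|\varrho)$. By the chain rule, $\sum_j\EE\eta_j\leq\HH$.

We first {\bf remove the excess mass} of $p_j$. Set $\tilde p_j:=\min\{p_j,2\varrho\}$ and $\theta_j:=\tilde p_j(x_j)/p_j(x_j)\in[0,1]$. The elementary inequality
\[
(s-2)_++(\min\{s,2\}-1)^2\leq4(s\log s-s+1),\qquad s\geq0,
\]
applied to $s=p_j/\varrho$ gives
\begin{equation}\label{e-excess}
\EE(1-\theta_j)\leq4\EE\eta_j,\qquad\|\tilde p_j-\varrho\|_2^2\leq4\|\varrho\|_\infty\eta_j.
\end{equation}
Let $r:=N^{-1/\alpha}$, $K^s:=K\one_{|x|<r}$ and $K^l:=K-K^s$. Then $N\zeta=A_1+A_2+A_3+A_4$, where
\begin{align*}
A_1&:=\sum_j\big[(1-\theta_j)K(x-x_j)+\theta_jK^s(x-x_j)-K^s*\tilde p_j\big],&A_3&:=\sum_jK*(\tilde p_j-\varrho),\\
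A_2&:=\sum_j\big[\theta_jK^l(x-x_j)-K^l*\tilde p_j\big],&A_4&:=k(K*\varrho-E).
\end{align*}

We now {\bf estimate the four terms}. Since $\alpha<d<2\alpha$, we have
\[
\sup_y\int|K(x-y)|\,\omega(x)\,dx\leq C,\qquad\|K^s\|_1\leq Cr^{d-\alpha}=C\eps_N,\qquad\|K^l\|_2^2\leq Cr^{d-2\alpha}=CN\eps_N.
\]
With \eqref{e-excess}, this gives $\EE\int|A_1|\omega\leq C(\HH+N\eps_N)$. For each $x$, the summands of $A_2$ are martingale differences. Hence $\EE\int|A_2|^2\omega\leq k\|K^l\|_2^2\leq CN^2\eps_N$.

Splitting $K$ at $|x|=1$ into an $L^1$ part and an $L^2$ part, Young's inequality gives $\int|K*u|^2\omega\leq C\|u\|_2^2$. By Cauchy--Schwarz and \eqref{e-excess}, it follows that $\EE\int|A_3|^2\omega\leq CN\HH$. Finally, $|A_4|\leq C$.

By \eqref{e-Psi}, $N\Psi(|\zeta|)\leq2|A_1|+\frac3N(|A_2|^2+|A_3|^2+|A_4|^2)$. Since $N\eps_N\geq1$, the result follows.
\end{proof}

We have $\xi(x;Y)=\zeta(x)-\frac{N-k}NE(x)$, so the lemma implies
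\begin{equation}\label{e-field}
N\,\EE_G\int\Psi(|\xi(x;Y)|)\,\omega\,dx\leq C\Big(\HH+N\eps_N+\frac{(N-k)^2}N\Big).
\end{equation}

The second estimate concerns the entropy produced by the force. We write $g_i:=g(t,z_i)$, and similarly $\gamma_i$ and $\bar\gamma_i$.

\begin{lemma}\label{l-velocity}
We have $\displaystyle\EE_G\sum_i\xi_i\cdot g_i\leq\HH+\EE_G\sum_i\gamma_i\Psi(|\xi_i|)$.
\end{lemma}

\begin{proof}
Let $u_i:=\xi_i\cdot g_i$ and $u_i':=u_i\one_{|u_i|\leq1}$. Then
\begin{equation}\label{e-trunc}
|u_i-u_i'|+(u_i')^2\leq\Psi(|u_i|)\leq(1+|g_i|^2)\Psi(|\xi_i|).
\end{equation}
Under $q^{\otimes k}$, condition on all the positions. The $\xi_i$ are then fixed, the velocities are independent, and $u_i$ has mean zero by Lemma \ref{l-q}. Using $e^s\leq1+s+s^2$ for $|s|\leq1$ and \eqref{e-trunc}, the conditional mean of $e^{u_i'}$ is at most $1+(1+\bar\gamma_i)\Psi(|\xi_i|)$. Therefore
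\[
\varphi:=\sum_i\big[u_i'-(1+\bar\gamma_i)\Psi(|\xi_i|)\big]
\]
satisfies $\EE_{q^{\otimes k}}e^\varphi\leq1$. By \eqref{e-DV}, $\EE_G\varphi\leq\HH$. We conclude by bounding $u_i-u_i'$ with \eqref{e-trunc}.
\end{proof}

The last estimate is needed only for $\lambda^L$, which vanishes when the error is small.

\begin{lemma}\label{l-decouple}
Let $\phi(\xi):=\min\{|\xi|^2,1\}$. Then
\[
\EE_G\sum_i\phi(\xi_i)\leq C\Big(\HH+N\eps_N+\frac{(N-k)^2}N\Big).
\]
\end{lemma}

\begin{proof}
For $B\subseteq\{1,\dots,k\}$, let $\zeta_B$ be defined as $\zeta$, with the sum restricted to $j\in B$. If $B,B'$ form a partition of $\{1,\dots,k\}\setminus\{i\}$, then
\[
\xi_i=\zeta_B(x_i)+\zeta_{B'}(x_i)-\frac{N-k+1}NE(x_i).
\]
We use $\phi(a+b+c)\leq3(\phi(a)+\phi(b)+\phi(c))$, average over all such partitions and sum over $i$. This gives
\begin{equation}\label{e-partition}
\sum_i\phi(\xi_i)\leq12\cdot2^{-k}\sum_B\sum_{i\notin B}\phi(\zeta_B(x_i))+C\,\frac{(N-k+1)^2}N.
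\end{equation}
Fix $B$. Under $q^{\otimes k}$, and given the particles in $B$, the other positions are independent with law $\varrho$. Since $e^\phi\leq1+2\phi$, the function
\[
\varphi:=\sum_{i\notin B}\Big[\phi(\zeta_B(x_i))-2\int\phi(\zeta_B)\varrho\,dx\Big]
\]
satisfies $\EE_{q^{\otimes k}}e^\varphi\leq1$. By \eqref{e-DV},
\[
\EE_G\sum_{i\notin B}\phi(\zeta_B(x_i))\leq\HH+CN\,\EE_G\int\Psi(|\zeta_B|)\,\omega\,dx.
\]
Lemma \ref{l-field}, applied to the marginal of $G$ on $B$, bounds the right-hand side by $C(\HH+N\eps_N)$. We insert this in \eqref{e-partition}.
\end{proof}

\subsection{Entropy balance}\label{s-balance}

Let $k_t$ be the number of particles present at time $t$, and let $Y_t$ list their states in uniformly random order. The law of $Y_t$ is given by symmetric densities $F_k(t)$ on $(\R^{2d})^k$, $0\leq k\leq N$, whose masses $\pi_k$ sum to one. With $F_{N+1}=0$, they solve in the sense of characteristics
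\begin{equation}\label{e-master}
\begin{aligned}
\partial_tF_k+\sum_i\big(v_i\cdot\nabla_{x_i}&+(E(x_i)+\xi_i)\cdot\nabla_{v_i}\big)F_k\\
&=-\sum_i\lambda_iF_k+(k+1)\int\lambda(t,z,\xi(x;Y))\,F_{k+1}(Y,z)\,dz.
\end{aligned}
\end{equation}
Define $h_k:=F_k/q^{\otimes k}$ and
\[
S:=\sum_k\int F_k\log h_k,\qquad H:=\sum_k\pi_k\,\HH(F_k/\pi_k\,|\,q^{\otimes k}),\qquad R(t):=\EE\int_0^t\sum_i\lambda_i\,ds.
\]
Sums over $i$ run over the particles that are present. Since $S=H+\sum_k\pi_k\log\pi_k$, and $\sum_i\lambda_i$ is the total jump rate, we have
\begin{equation}\label{e-SH}
0\leq H\leq S+\log(N+1),\qquad R(t)=\EE(k_0-k_t).
\end{equation}

The next proposition is the key step. It trades the absorption rate of the actual particles, which we cannot estimate directly, for that of a test particle with law $q$.

\begin{proposition}\label{p-balance}
Assume that all the $h_k(0)$ are bounded above and below by positive constants. Then, for every $\Lambda>0$ and almost every $t$,
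\[
S'+\Lambda R'\leq\EE\sum_i\xi_i\cdot g_i+e^\Lambda N\,\EE\int\lambda(t,z,\xi(x;Y_t))\,q(z)\,dz.
\]
\end{proposition}

\begin{proof}
The density $q$ is transported by $\Phi_t$. Hence, along the $k$-particle flow, \eqref{e-master} becomes
\[
\dot h_k=\sum_i(\xi_i\cdot g_i-\lambda_i)h_k+(k+1)\int\lambda(t,z,\xi(x;Y))\,h_{k+1}(Y,z)\,q(z)\,dz.
\]
The coefficients are bounded and the last term is nonnegative. Thus the $h_k$ stay bounded above and below on $[0,T]$, and we may differentiate $S$ under the integral sign along the flow. The flow preserves Lebesgue measure and $\sum_k\pi_k$ is constant. By the symmetry of $F_k$, we get
\[
S'=\EE\sum_i\xi_i\cdot g_i+\sum_{k\geq1}k\iint\lambda(t,z,\xi(x;Y))\,F_k(Y,z)\log\frac{h_{k-1}(Y)}{h_k(Y,z)}\,dY\,dz.
\]
For $a,b>0$ we have $a\log(b/a)\leq e^\Lambda b-\Lambda a$. We apply this with $a=h_k(Y,z)$ and $b=h_{k-1}(Y)$, and multiply by $q^{\otimes k}$:
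\[
F_k(Y,z)\log\frac{h_{k-1}(Y)}{h_k(Y,z)}\leq e^\Lambda F_{k-1}(Y)\,q(z)-\Lambda F_k(Y,z).
\]
The second term contributes $-\Lambda R'$. In the first term we use $k\leq N$.
\end{proof}

We now close the estimate. Let $n$ be the number of absorptions in $[0,T]$, and let
\[
D:=\int_0^T\sum_i\Psi(|\xi_i|)\,dt.
\]

\begin{proposition}\label{p-main}
Let $0\leq M\leq N\sqrt{\eps_N}$, and start from $N-M$ independent particles with law $f_0$.
\begin{enumerate}
\item With the rate $\lambda^*$, we have $\EE(n+D)\leq CN\eps_N$.
\item With the rate $\lambda^L$ and under {\rm(H$'$)}, we have $\EE(n+D)\leq e^{CL}N\eps_N$.
\end{enumerate}
Both bounds hold for the force without cutoff.
\end{proposition}

\begin{proof}
We first {\bf make the initial densities positive}. With probability $N^{-2}$, replace the initial configuration by $k$ independent particles with law $q_0$, where $k$ is uniform in $\{0,\dots,N\}$. The new law dominates half of the original one, so it is enough to prove the bounds for the new law. Since $f_0/q_0\leq N/(N-1)$, we now have $N^{-2}(N+1)^{-1}\leq h_k(0)\leq5$. Thus Proposition \ref{p-balance} applies, and $S(0)\leq\log5$. Moreover $\EE(N-k_0)^2\leq M^2+1$.

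Let $\mathcal U:=S+\log(N+1)+R+N\eps_N$. Since $N\eps_N$ is a positive power of $N$, we have $\mathcal U(0)\leq CN\eps_N$. From $(N-k_t)^2\leq2(N-k_0)^2+2N(k_0-k_t)$, the bound $M^2/N\leq N\eps_N$ and \eqref{e-SH}, we get
\[
R+H+N\eps_N+\frac1N\EE(N-k_t)^2\leq C\mathcal U.
\]
We apply the static estimates to $G=F_k/\pi_k$ and average over $k$. They give
\begin{gather}
\EE\sum_i\xi_i\cdot g_i\leq\mathcal U+\EE\sum_i\gamma_i\Psi(|\xi_i|),\label{e-a}\\
N\,\EE\int\Psi(|\xi(x;Y_t)|)\,\omega\,dx+\EE\sum_i\phi(\xi_i)\leq C\mathcal U.\label{e-b}
\end{gather}

We now treat {\bf the rate $\lambda^*$}. The last term of \eqref{e-a} equals $R'$. By Lemma \ref{l-q}, $\int\gamma q\,dv=2\int(1+|g|^2)q\,dv\leq C\omega$. Proposition \ref{p-balance} with $\Lambda=2$ and \eqref{e-b} then give $\mathcal U'\leq C\mathcal U$. By Gronwall's lemma, $\EE n=R(T)\leq CN\eps_N$. Since $\gamma\geq1$, also $\EE D\leq R(T)$.

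We finally treat {\bf the rate $\lambda^L$}. Under (H$'$) we have $\gamma\leq\Gamma$ for a constant $\Gamma$. The choice of $L$ gives $\lambda^L\leq(|\xi|-1)_+$ and $|\xi|\leq\lambda^L+2L$. Hence
\[
\lambda^L\leq\Psi(|\xi|)\leq2\lambda^L+(1+4L)\phi(\xi).
\]
By \eqref{e-b}, it follows that
\begin{equation}\label{e-c}
\EE\sum_i\Psi(|\xi_i|)\leq2R'+CL\,\mathcal U,\qquad N\,\EE\int\lambda^Lq\,dz\leq C\mathcal U.
\end{equation}
Proposition \ref{p-balance} with $\Lambda=2\Gamma+1$ and \eqref{e-a} give $\mathcal U'\leq CL\,\mathcal U$. Thus $\mathcal U\leq e^{CL}N\eps_N$ on $[0,T]$. This bounds $\EE n$, and integration of \eqref{e-c} bounds $\EE D$.

All the bounds are uniform in $\delta$, so they hold without cutoff.
\end{proof}

\subsection{Mean-field limit with absorption}

From now on $K$ is again the exact Riesz force. Let $A$ be the set of particles that are never absorbed. For $i\in A$ we have $\dot v_i=E(t,x_i)+\xi_i$, so Gronwall's lemma gives $\sup_t|z_i(t)-\Phi_t(z_i^0)|\leq C\int_0^T|\xi_i|\,dt$. By \eqref{e-Psi} and Cauchy--Schwarz,
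\begin{equation}\label{e-dev}
\frac1N\sum_{i\in A}\sup_{t\leq T}|z_i(t)-\Phi_t(z_i^0)|\leq C\Big(\frac DN+\sqrt{\frac DN}\Big).
\end{equation}

\begin{theorem}\label{t-absorb}
Assume {\rm(H)} and {\rm(H$'$)}, and let $L\geq1+\|E\|_\infty$. Let $N$ particles start independently with law $f_0$, move according to \eqref{e-newton}, and be absorbed at rate $(|\dot v_i|-L)_+$. Let $n$ be the number of absorptions in $[0,T]$, and let $\mu_t:=\frac1N\sum_i\delta_{z_i(t)}$ be the empirical measure of the particles that are present. Then
\[
\EE n\leq e^{CL}N^{2-d/\alpha},\qquad\EE\sup_{t\leq T}W(\mu_t,f_t)\leq C\,\EE W(\mu^0,f_0)+e^{CL}\sqrt{\eps_N}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{p-main} with $M=0$, and combine \eqref{e-W}, \eqref{e-dev} and Jensen's inequality.
\end{proof}

\begin{remark}
One may take $L=L_N\to\infty$ with $L_N=o(\log N)$. The rule is then the same for all solutions $f$, and on average at most $N^{2-d/\alpha+o(1)}$ particles are absorbed.
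\end{remark}

\subsection{Comparison with other approaches}

The relative entropy method goes back to Yau \cite{Yau}. It was applied to \eqref{e-newton} by Jabin and Wang \cite{JW}, and the cancellation $\int gq\,dv=0$ of Lemma \ref{l-velocity} is at the basis of their work. They assume that $K$ is bounded. For a singular force, a single close pair produces an arbitrarily large term $\sum_i\xi_i\cdot g_i$ at a logarithmic cost in entropy, so this term cannot be bounded by the entropy alone.

Here the missing bound comes from the sink. The convexity inequality in Proposition \ref{p-balance} is the usual one for jump processes, and the averaging in Lemma \ref{l-decouple} is the usual decoupling by random partitions \cite{dPG}. The new point is to use the force error itself as a jump rate. The singularity is then integrated against the bounded density of a test particle, which is why $\alpha<d$ suffices.

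A cutoff, as in \cite{LP,FP}, changes the force law for all particles. Here every particle that is present feels the exact force, and all but a fraction $O(\eps_N)$ remain present. This is what makes the construction of the next section possible.

\section{Exact solutions of \eqref{e-newton}}\label{s-exact}

In this section we turn a trajectory with absorptions into a solution of \eqref{e-newton}. We first imitate one absorption by one additional particle, and then iterate.

\subsection{Ejection of a particle}

This subsection is deterministic and $N$ is fixed. Constants may now depend on $N$ and on the given trajectory.

\begin{definition}
A path of $k$ particles with $n$ removals consists of times $0<t_1<\dots<t_n<T$, distinct indices $i_1,\dots,i_n$, and continuous curves $z_1,\dots,z_k$. The curve $z_{i_l}$ is defined on $[0,t_l]$, and the other curves, called survivors, are defined on $[0,T]$. On each of the closed intervals $[0,t_1],[t_1,t_2],\dots,[t_n,T]$, the particles defined on the whole interval have distinct positions and solve \eqref{e-newton}.
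\end{definition}

A path with no removal is thus a collision-free solution of \eqref{e-newton} on $[0,T]$.

\begin{proposition}\label{p-eject}
Take a path of $k$ particles with $n\geq1$ removals, and $\eta>0$. There exists a path of $k+1$ particles with removals $(t_l,i_l)_{2\leq l\leq n}$, such that the first $k$ particles have the same initial data as before, and each former survivor stays within $\eta$ of its former curve on $[0,T]$.
\end{proposition}

\begin{proof}
Let $s:=t_1$ and $a:=i_1$. Let $I$ be the set of the other $k-1$ indices, and call the new particle $b$. Let $P^*\in(\R^{2d})^k$ be the state of the given path at time $s$, and let $\BB$ be a small closed ball centered at $P^*$. We write $P=(P_j)_j$ and $P_j=(X_j,U_j)$.

For $P\in\BB$, let $Z^P$ be the path with the given removals whose state at time $s$ is $P$. If $\BB$ is small, these paths exist, are bounded, and depend continuously on $P$. Their mutual distances are at least $4c_0$ for some $c_0>0$. Let $\Theta(P):=Z^P(0)$. The inverse $\Theta^{-1}$ is the flow from time $0$ to time $s$, which is defined and continuous in a neighborhood of $\Theta(\BB)$.

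We first choose {\bf a two-body orbit}. Let $\mathbf e_1,\mathbf e_2$ be orthonormal, and let $y_1$ solve
\[
\ddot y_1=\frac2NK(y_1),\qquad y_1(0)=r_0\mathbf e_1,\qquad\dot y_1(0)=\mathbf e_2.
\]
As long as $|\dot y_1-\mathbf e_2|\leq1/10$, we have $|y_1(u)|\geq(r_0+|u|)/2$, and so $|\dot y_1-\mathbf e_2|\leq Cr_0^{1-\alpha}$. Since $\alpha>1$, we can fix $r_0$ so large that these bounds hold for all $u\in\R$. Then $\dot y_1$ has limits $e_\pm$ as $u\to\pm\infty$, and
\[
|\dot y_1(u)-e_\pm|\leq C(1+|u|)^{1-\alpha}\qquad\text{for }\pm u\geq0.
\]
The motion is planar with nonzero angular momentum, so the direction of $\dot y_1$ turns strictly monotonically. It stays close to $\mathbf e_2$. Hence the vectors $e_+$, $e_-$, $e_--e_+$ and $e_-+e_+$ are nonzero.

After a generic rotation of the orbit, the three closed half-lines from $X_a^*$ with directions
\[
-e_-,\qquad e_--e_+,\qquad e_-+e_+
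\]
avoid the points $X_j^*$, $j\in I$. We reduce $\BB$ and $c_0$ so that, for all $P\in\BB$, the corresponding half-lines from $X_a$ are at distance at least $4c_0$ from the points $X_j$, $j\in I$.

We next {\bf rescale the orbit} to a large speed $V$. Below, the symbols $O$ and $o$ refer to $V\to\infty$ and are uniform in $P\in\BB$. Set
\[
u:=t-s,\qquad\ell:=V^{-2/(\alpha-1)},\qquad\tau:=V^{-1/2},\qquad y_V(u):=\ell\,y_1(Vu/\ell).
\]
Then $\ddot y_V=\frac2NK(y_V)$ and $|y_V(u)|\geq c(\ell+V|u|)$. For $\pm u>0$,
\[
|\dot y_V(u)-Ve_\pm|\leq C\min\{V,\,V^{-\alpha}|u|^{1-\alpha}\}\leq CV^{-1/\alpha}|u|^{1/\alpha-1}.
\]
The first bound gives $\dot y_V(\pm\tau)=Ve_\pm+o(1)$. Integrating the second gives $y_V(u)=Vue_\pm+o(1)$ for $0\leq\pm u\leq\tau$.

Define an isolated pair of particles by
\[
\hat x_a:=X_a+u\Big(U_a+\frac V2e_-\Big)-\frac{y_V}2,\qquad\hat x_b:=X_a+u\Big(U_a+\frac V2e_-\Big)+\frac{y_V}2,
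\]
and let $\hat z_a,\hat z_b$ be their states. By the previous estimates,
\begin{equation}\label{e-rays}
\begin{aligned}
&\hat x_a=X_a+o(1),&&\hat x_b=X_a+Vue_-+o(1)&&\text{for }-\tau\leq u\leq0,\\
&\hat x_a=X_a+\tfrac V2u(e_--e_+)+o(1),\quad&&\hat x_b=X_a+\tfrac V2u(e_-+e_+)+o(1)\quad&&\text{for }0\leq u\leq\tau.
\end{aligned}
\end{equation}
At $u=-\tau$ the velocities of $a$ and $b$ are $U_a+o(1)$ and $Ve_-+O(1)$. At $u=\tau$ they are $\frac V2(e_-\mp e_+)+O(1)$.

Now consider the solution of \eqref{e-newton} for $k+1$ particles whose state at time $s$ is $P_j$ for $j\in I$, and $\hat z_a(0),\hat z_b(0)$ for $a,b$. We solve backward and forward in time, with the removals at $t_2,\dots,t_n$.

We estimate this solution {\bf during the encounter}, that is for $|u|\leq\tau$. Let $w:=x_b-x_a-y_V$. Consider the maximal subinterval around $u=0$ on which $|w|\leq|y_V|/2$ and every particle of $I$ is at distance at least $c_0$ from all the other particles. There, all forces are $O(1)$ except the one between $a$ and $b$. Hence $z_j=P_j+O(\tau)$ for $j\in I$, and the midpoint of $x_a,x_b$ has acceleration $O(1)$. Moreover $w(0)=\dot w(0)=0$ and
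\[
|\ddot w|\leq C(\ell+V|u|)^{-\alpha-1}|w|+C.
\]
We have $|w(u)|\leq|u|\sup|\dot w|$, with the supremum taken between $0$ and $u$, and
\[
\int_0^\infty u\,(\ell+Vu)^{-\alpha-1}\,du=CV^{-2}\ell^{1-\alpha}=C.
\]
Gronwall's lemma therefore gives $|\dot w|\leq C|u|$ and $|w|\leq Cu^2$, uniformly in $V$. It follows that $z_a=\hat z_a+O(\tau)$ and $z_b=\hat z_b+O(\tau)$. By \eqref{e-rays} and the choice of the half-lines, both conditions defining the subinterval hold strictly for large $V$. Thus the solution exists and satisfies these estimates for all $|u|\leq\tau$.

We then estimate it {\bf before and after the encounter}. On $[0,s-\tau]$ call $b$ fast, and on $[s+\tau,T]$ call $a$ and $b$ fast. Call the other particles slow. At the times $s\pm\tau$, the slow particles are within $o(1)$ of $Z^P$.

Suppose that, starting from these times, the slow particles stay within $c_0$ of $Z^P$ and the velocities of the fast ones change by at most $1$. Each fast particle is then within $O(1)$ of the straight motion in \eqref{e-rays}. Since $e_-$, $e_+$ and $e_-\pm e_+$ are nonzero, its distance from every other particle is at least $cV|u|-C\geq c\sqrt V/2$. All forces involving a fast particle are thus $o(1)$.

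Consequently, the fast velocities change by $o(1)$, and the slow particles solve the equations of $Z^P$ up to a forcing $o(1)$. By continuous dependence, they stay within $o(1)$ of $Z^P$. So the supposition holds strictly, and it propagates to times $0$ and $T$. We have obtained a path of $k+1$ particles with $n-1$ removals, along which the former survivors are uniformly within $o(1)$ of $Z^P$.

We finally {\bf recover the initial data}. Let $\Theta_V(P)$ be the state of the first $k$ particles of this path at time $0$. The map $\Theta_V$ is continuous, and it converges to $\Theta$ uniformly on $\BB$. For large $V$, the map
\[
P\mapsto P^*+P-\Theta^{-1}(\Theta_V(P))
\]
is therefore continuous from $\BB$ to $\BB$, with values $P^*+o(1)$. By Brouwer's theorem it has a fixed point $P_V$. Then $\Theta_V(P_V)=\Theta(P^*)$ and $P_V\to P^*$. For large $V$, the path associated with $P_V$ has all the required properties.
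\end{proof}

\subsection{Mean-field limit after changing few particles}

We can now prove the result for the exact dynamics. The constant $C$ again depends only on $d,\alpha,\sigma,T$ and the bounds in (H).

\begin{theorem}\label{t-exact}
Assume {\rm(H)}, and let $M$ be an integer with $N\eps_N\leq M\leq N\sqrt{\eps_N}$. Let $z_1^0,\dots,z_N^0$ be independent with law $f_0$. On an event of probability at least
\[
1-C\,\frac{N^{2-d/\alpha}}M,
\]
there exists a collision-free solution $(z_i(t))_{i\leq N}$ of \eqref{e-newton} on $[0,T]$ with the following properties.
\begin{enumerate}
\item $z_i(0)=z_i^0$ for all $i\leq N-M$.
\item There is a set $A$ of at least $N-2M$ indices such that
\[
\frac1N\sum_{i\in A}\sup_{t\leq T}|z_i(t)-\Phi_t(z_i^0)|\leq C\sqrt{\frac MN}.
\]
\item The empirical measure $\mu_t:=\frac1N\sum_{i\leq N}\delta_{z_i(t)}$ satisfies
\[
\sup_{t\leq T}W(\mu_t,f_t)\leq C\Big(W(\mu^0,f_0)+\sqrt{\frac MN}\Big).
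\]
\end{enumerate}
\end{theorem}

\begin{proof}
Run the system with rate $\lambda^*$ from $z_1^0,\dots,z_{N-M}^0$. By Proposition \ref{p-main} and Markov's inequality,
\[
\mathbb P(n+D\leq M)\geq1-CN\eps_N/M.
\]
Consider the event that the conditional probability of $\{n+D\leq M\}$, given the initial data, is positive and that the initial positions are distinct. Its probability satisfies the same lower bound.

Fix initial data in this event. By Proposition \ref{p-defined}, we can choose the thresholds so that the trajectory is a path of $N-M$ particles with $n$ removals, and $n+D\leq M$. Let $A$ be its set of survivors. Then $|A|\geq N-2M$, and \eqref{e-dev} gives the inequality in (2) for this path.

Apply Proposition \ref{p-eject} $n$ times, with $\eta=N^{-2}$. We obtain a collision-free solution of \eqref{e-newton} with $N-M+n$ particles. The first $N-M$ initial data are unchanged, and each curve with index in $A$ has moved by at most $1/N$.

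Add $M-n$ more particles, initially at rest and very far from each other and from all the other trajectories. By continuous dependence, if they are far enough, the solution remains collision-free and the curves in $A$ move by at most another $1/N$. This proves (1) and (2). Property (3) follows from \eqref{e-W}.
\end{proof}

For instance, take $M=\lceil N^{2-d/\alpha}\log N\rceil$ with $N$ large. Then $M/N\to0$, the probability tends to one, and the bound in (3) tends to zero in probability. For the Coulomb or gravitational force in dimension $d\geq3$, the number of changed particles is of order $N^{(d-2)/(d-1)}\log N$.

\end{document}
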